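\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[The Aronson-B\'enilan estimate for general pressure laws]{The Aronson-B\'enilan Estimate for General Pressure Laws:\\ a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

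\begin{abstract}
The Aronson-B\'enilan estimate $\Delta p\geq -C/t$ has been extended from the porous medium equation to other pressure laws $p(n)$ under pointwise inequalities on the diffusivity $q=np'(n)$. We determine exactly when it holds, among all laws with $p(0)=0$ for which $q$ is a Lipschitz function of $p$. In dimension $N$, the estimate is true if and only if $q'+\min(1,2/N)$ is uniformly positive on average with respect to $\log n$. This coefficient may change sign infinitely often near the vacuum, and no condition at all is needed if $q\in C^1([0,p_M])$. The lower bound persists in the presence of a growth term.
\end{abstract}

\maketitle

\section{Introduction}

A density $n(t,x)$ which moves with the Darcy velocity $-\nabla p$ and multiplies at the rate $G(p)$ solves
\begin{equation}\label{eq:model}
\partial_t n-\diver(n\nabla p)=nG(p),\qquad t>0,\quad x\in\R^N,
\end{equation}
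where the pressure $p=p(n)$ is a given increasing function. For $G\equiv0$ this is the filtration equation $\partial_tn=\Delta\phi(n)$ with $\phi'=np'$, see \cite{Vaz07}. For $G\not\equiv0$ it is a basic model of tissue growth \cite{PQV14}. In the notation of Bevilacqua, Perthame and Schmidtchen \cite{BPS}, the pressure satisfies
\begin{equation}\label{eq:pressure}
\partial_tp=|\nabla p|^2+qw,\qquad q:=np'(n),\qquad w:=\Delta p+G(p).
\end{equation}
Primes on $q$ and $G$ always denote derivatives with respect to $p$. Thus $q'=\mathrm d\log q/\mathrm d\log n$.

For the Power-law $p=n^\gamma$ and $G\equiv0$, Aronson and B\'enilan \cite{AB79} proved that
\begin{equation}\label{eq:AB}
\Delta p\geq-\frac Ct,
\end{equation}
with $1/C=\gamma+2/N$, whatever the initial datum. This bound, the AB-estimate, underlies the regularity theory of the free boundary \cite{CF80} and the study of the incompressible limit \cite{PQV14}. Its linear counterpart is the Li-Yau inequality \cite{LY86}. We ask for which pressure laws it is true.

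\subsection{Pointwise conditions on the pressure law}

Crandall and Pierre \cite{CP82} were the first to treat general laws, assuming a pointwise differential inequality on $\phi$. Chasseigne \cite{Cha03} obtained one-sided bounds on $\partial_tn$ when $q'$ stays away from zero, and Yau \cite{Yau94} obtained gradient estimates on manifolds under a quadratic condition on the law.

The result closest to ours is \cite[Theorems 3.2 and 3.5]{BPS}, where the maximum principle is applied to $w$ multiplied by a weight. For $G\equiv0$ it gives \eqref{eq:AB} in two cases. Either $q/p$ is non-decreasing, or $q'>-1$ on $[0,p_M]$ and
\[
\frac{\min q'}{1+\max q'}+\frac2N\,\frac{1+q'(0)}{(1+\max q')^2}>0 .
\]
More recently, Wang and Hao \cite{WH26} proved \eqref{eq:AB} on closed manifolds with non-negative Ricci curvature when $q'$ is non-increasing and $\inf q'>-2/N$. Hao and Wang \cite{HW26} bounded $|\nabla p|^2-a\,\partial_tp$ locally, for $a>2$, when $q$ is bounded above and below, $q'$ is bounded, and $\inf q'>-2/(Na)$.

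The hypotheses of \cite{BPS,HW26,WH26} all imply $q'+2/N>0$ at every value of the pressure. The reason is that $q'+2/N$ multiplies $w^2$ in the differential inequality for $w$, and a weight depending on $p$ does not change its sign.

\subsection{An averaged condition}

We show that this sign only matters on average. Let $p\in C^\infty((0,n_M])$ with $p'>0$, and put $p_M=p(n_M)$. The value $p(0^+)=-\infty$ is allowed unless we say otherwise. Our standing assumption is
\begin{equation}\label{H}
|q'|\leq K. \tag{H}
\end{equation}
Set $d=\max(N,2)$. The averaged condition asks for constants $\alpha>0$ and $A\geq0$ such that
\begin{equation}\label{A}
\int_{n_1}^{n_2}\Big(q'+\frac2d\Big)\frac{\mathrm dn}{n}\geq\alpha\log\frac{n_2}{n_1}-A\qquad\text{for all }0<n_1\leq n_2\leq n_M. \tag{A}
\end{equation}
In terms of $\omega(n):=n^{2/d}q$, it reads $\omega(n_1)\leq e^A(n_1/n_2)^\alpha\omega(n_2)$. Theorems \ref{th:main} and \ref{th:converse} give the following characterisation.

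\medskip
\emph{Assume \eqref{H}, and assume that $p(0)=0$ or $N\geq2$. Then \eqref{eq:AB} holds for all solutions with $G\equiv0$ if and only if \eqref{A} holds.}
\medskip

The growth term is assumed to be smooth, with
\begin{equation}\label{eq:G}
G'\leq0,\qquad |G|+q|G'|\leq\Gamma<\infty .
\end{equation}
By a \emph{positive solution} we mean a smooth solution on $[0,T]\times\R^N$ with bounded derivatives of all orders and $0<\inf n\leq\sup n\leq n_M$. When $p(0)=0$, weak solutions are constructed as limits of positive ones \cite{Vaz07}, and they inherit our lower bound in the sense of distributions.

\subsection{Plan of the paper}

Section \ref{sec:Linfty} contains the lower bound on $w$. We first prove a Harnack inequality. We then compare the solution with itself at two different times, which leads to a lower bound on $\partial_tp$. Finally we pass from $\partial_tp$ to $\partial_tp-|\nabla p|^2$ by means of barriers which need no sign of $q'+2/N$. In Section \ref{sec:converse} we prove that \eqref{A} is necessary. Section \ref{sec:conclusions} discusses what remains open.

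\section{$L^\infty$-type Estimate}\label{sec:Linfty}

\begin{theorem}[Lower bound on $\Delta p$, general $G$]\label{th:main}
Assume \eqref{H}, \eqref{A} and \eqref{eq:G}. There is a constant $C=C(N,K,\alpha,A)$ such that every positive solution of \eqref{eq:model} satisfies
\[
\Delta p+G(p)\geq-C\Big(\frac1t+\Gamma\Big).
\]
In particular, $\Delta p\geq-C/t$ and $\partial_tn\geq-Cn/t$ when $G\equiv0$.
\end{theorem}

\begin{corollary}[No sign condition]\label{cor}
Let $p(0)=0$. The conclusion of Theorem \ref{th:main} holds in every dimension if $q\in C^1([0,p_M])$. It also holds if $q$ is Lipschitz and $\inf q/p>0$.
\end{corollary}

\begin{proof}
Since $\mathrm d\log n=\mathrm dp/q$, the function $1/q$ is not integrable at $p=0$, so $q(0)=0$. In the first case $q'(0)\geq0$. Hence $q'+2/d\geq1/d$ near the vacuum, and \eqref{A} holds with $\alpha=1/d$. In the second case $q$ is comparable to the increasing function $p$, and \eqref{A} holds with $\alpha=2/d$.
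\end{proof}

\begin{remark}[Power-law, DHV law, oscillating laws]
The Power-law and the DHV law $p=\e n/(1-n)$ of \cite{DHV20}, with $n_M<1$, belong to the first case of the corollary. So does every law in the second part of \cite[Theorem 3.2]{BPS}, whose two inequalities are therefore not needed for \eqref{eq:AB}. The law defined by
\[
q(p)=p\big(2+\sin(5\log p)\big)
\]
belongs to the second case, although $q'<-3$ at points accumulating at $p=0$. Theorem \ref{th:main} also gives an inequality of Li-Yau type whenever $\phi'$ is bounded above and below and $n\phi''$ is bounded.
\end{remark}

The rest of this section proves Theorem \ref{th:main}.

\subsection{Notation and scaling}

A solution in dimension one is also a solution in dimension two, so we assume $N=d\geq2$. We may take $\alpha\leq2/N$. By translation in time, it suffices to prove that $w\geq-C/t$ for solutions with
\begin{equation}\label{eq:short}
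\Gamma T\leq1,
\end{equation}
and we assume \eqref{eq:short} from now on.

Extend $q'$, as a function of $n$, smoothly to $(0,\infty)$ so that it vanishes for $n\geq2n_M$. After increasing $K$ by $1$ and $A$ by $K+1$, conditions \eqref{H} and \eqref{A} hold on $(0,\infty)$, and $p(\infty)=\infty$. We call such a law \emph{admissible} and drop the restriction $n\leq n_M$. Condition \eqref{eq:G} is only used on the range of the solution. The letters $c,C$ denote positive constants depending only on $N,K,\alpha,A$, and $f\asymp g$ means $cg\leq f\leq Cg$.

Let $m_1=1-2/N+\alpha>0$. For $r\leq n$ we have
\[
\Big(\frac rn\Big)^{K+1}\leq\frac{r\,q|_r}{n\,q|_n}\leq e^A\Big(\frac rn\Big)^{m_1}.
\]
Thus $\phi(n)=\int_0^nq$ is finite. We put
\[
P=\phi(n),\qquad\theta=\frac Pn,\qquad h=\frac{nq}{P},
\]
and obtain
\begin{equation}\label{eq:basic}
h\asymp1,\qquad\theta\asymp q,\qquad c\Big(\frac rn\Big)^{K+1}\leq\frac{\phi(r)}{\phi(n)}\leq C\Big(\frac rn\Big)^{m_1}\quad(r\leq n).
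\end{equation}
Note that $\mathrm dP=n\dd p$ and $\mathrm d\theta/\mathrm dp=1-1/h\leq1$. Up to a constant factor, $h$ is the weight used in the second part of \cite[Theorem 3.2]{BPS}. We shall estimate
\[
U=-\frac{\partial_tP}{P}\qquad\text{and}\qquad Z=U+\frac{|\nabla P|^2}{nP}=U+\frac{|\nabla p|^2}{\theta}=-hw .
\]
Our goal is $Z\leq C/t$.

For $\ell,\tau,\rho>0$, the function $\ell^{-1}n(t_0+\tau t,x_0+\rho x)$ solves an equation of the same type, with the admissible law $r\mapsto\tau\ell^{-1}\rho^{-2}\phi(\ell r)$. This rescaling multiplies $\Gamma$, $U$ and $Z$ by $\tau$, and $\nabla p$ by $\tau/\rho$. It preserves \eqref{eq:short}, where $T$ is the length of the time interval. We call a law \emph{normalised} if $\phi(1)=1$.

We use the continuity theorem of Sacks \cite{Sac83}, see also \cite[Chapter 1]{DK07}. For smooth solutions of $\partial_t\beta(P)=\Delta P+F$, with $\beta$ increasing and $\beta(0)=0$, it gives a modulus of continuity away from the parabolic boundary. This modulus depends only on the dimension, on the cylinders, on bounds for $P$, $\beta(P)$, $F$, and on positive upper and lower bounds for $\beta'$ on compact sets not containing $0$. With $\beta=\phi^{-1}$ and \eqref{eq:basic}, it takes the following form.

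\begin{lemma}[Sacks]\label{lem:sacks}
Let the law be normalised, $\Gamma\leq1$, and $n\leq L$ in $(t_0-\tau,t_0]\times B_r(x_0)$. Then $P$ and $n$ have a modulus of continuity on $[t_0-\tau/2,t_0]\times\overline B_{r/2}(x_0)$ which depends only on $L,\tau,r$ and $N,K,\alpha,A$.
\end{lemma}

We also need the standard barrier $\psi_r(t,x)=e^{-\sigma t/r^2}(1-|x|^2/r^2)^2$. If $a\asymp1$ and $r|V|\leq C$, then
\begin{equation}\label{eq:bump}
\partial_t\psi_r-a\Delta\psi_r-V\cdot\nabla\psi_r\leq0\quad\text{in }B_r,
\end{equation}
provided $\sigma$ is large in terms of these bounds only. Indeed, with $y=1-|x|^2/r^2$, the left-hand side is at most $r^{-2}e^{-\sigma t/r^2}(-\sigma y^2+Cy-8a)$.

\subsection{A family of differential inequalities}

Define
\[
\cL=\partial_t-q\Delta,\qquad\cM=\cL-2q\nabla\log P\cdot\nabla=\cL-2h\nabla p\cdot\nabla .
\]
By \eqref{eq:model},
\begin{equation}\label{eq:LP}
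\cL P=hGP,\qquad\cL(Pu)=P\,\cM u+hGPu\quad\text{for every smooth }u.
\end{equation}
The next lemma interpolates between $Z$ and $U$, which correspond to $\mu=0$ and $\mu=\infty$.

\begin{lemma}\label{lem:identity}
Let $\mu(t,x)\geq0$ be smooth, and set
\[
\nu=n+\mu,\qquad\xi=\frac{\nabla P}{\nu},\qquad H=\frac{|\nabla P|^2}{\nu},\qquad u=\frac HP+U .
\]
At points where $u\geq0$,
\begin{gather}
\cM u\leq C(u^2+\Gamma u)-\frac{|\xi|^2}{P}(\cL\mu-\Gamma\mu)-\frac{2q\nu}{P}|D\xi|^2,\label{eq:key}\\
|D\xi|^2\geq\frac{1}{N\nu^2}\,(\xi\cdot\nabla\mu-n\Gamma)_+^2 .\label{eq:CS}
\end{gather}
Moreover, $\cM U\leq C(U^2+\Gamma|U|)$ everywhere.
\end{lemma}

\begin{proof}
Put $\kappa=q'/(nq)$ and $G_1=G+qG'$, so that $|\kappa|P\leq C$ and $|G_1|\leq\Gamma$. Differentiating $\partial_tn=\Delta P+nG$ and using the chain rule, we find
\[
\cL\,\partial_tP=(\kappa\,\partial_tP+G_1)\,\partial_tP,\qquad
\cL\nabla P=(\kappa\,\partial_tP+G_1)\nabla P,\qquad
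\cL n=\kappa|\nabla P|^2+nG .
\]
The first formula and \eqref{eq:LP} give the bound on $\cM U$. Next,
\[
\cL H=2\xi\cdot\cL\nabla P-|\xi|^2\cL\nu-2q\nu|D\xi|^2 .
\]
For $S=H-\partial_tP=Pu$, the terms containing $\kappa$ form a square, and we obtain
\[
\cL S=-\kappa S^2+G_1S-|\xi|^2\big(\cL\mu-G_1\mu-nqG'\big)-2q\nu|D\xi|^2 .
\]
Since $G'\leq0$, this and \eqref{eq:LP} yield \eqref{eq:key}. Finally,
\[
\nu\diver\xi=\Delta P-\xi\cdot\nabla n-\xi\cdot\nabla\mu=-\Big(\frac Sq+nG+\xi\cdot\nabla\mu\Big),
\]
and \eqref{eq:CS} follows from $S\geq0$ and $N|D\xi|^2\geq(\diver\xi)^2$.
\end{proof}

As a first application, a bound on $U$ implies a bound on the gradient.

\begin{lemma}\label{lem:gradient}
If $U\leq M/t$ with $M\geq1$, then
\[
\frac{|\nabla P|^2}{CnP}+U\leq\frac{2M}{t}.
\]
\end{lemma}

\begin{proof}
Dots denote derivatives with respect to $P$. Let $m=m_1-\alpha/2>0$ and
\[
f(P)=\int_0^\infty\frac{P}{P+\phi(r)}\,r^{m-1}\dd r .
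\]
This function is smooth and concave. Splitting the integral at $r=n$ and using \eqref{eq:basic}, we get $f\leq Cn^m$. The range $n/2<r<n$ gives $P\dot f\geq cn^m$, and $P\dot f\leq f$ by concavity. Hence $\mu=\lambda f^{1/m}$, with a constant $\lambda>0$, satisfies
\[
\mu\asymp P\dot\mu\asymp\lambda n,\qquad\ddot\mu\leq\Big(\frac2N-\frac\alpha2\Big)\frac{\dot\mu^2}{\mu}.
\]
We apply Lemma \ref{lem:identity} at a point where $u\geq2M/t$. There $\Gamma\leq u\leq2H/P$. We have $\cL\mu=\dot\mu hGP-q\ddot\mu|\nabla P|^2$, $\xi\cdot\nabla\mu=\dot\mu H$ and $\mu|\xi|^2\leq H$. Using $(a-b)_+^2\geq a^2-2ab$ for $a,b\geq0$ in \eqref{eq:CS}, we arrive at
\[
\cM u\leq\frac{H^2}{P^2}\Big[C+qP\Big(\ddot\mu-\frac{2\dot\mu^2}{N\nu}\Big)\Big],
\]
with $C$ independent of $\lambda$. For large $\lambda$ the ratio $\mu/\nu$ is close to $1$. The square bracket is then at most $C-\alpha qP\dot\mu^2/(4\mu)\leq C-c\lambda$. Fix $\lambda$ so that this is at most $-4$. Then $\cM u\leq-u^2$, and therefore $\cM(tu)\leq0$, wherever $tu\geq2M$. The function $tu$ is bounded and vanishes at $t=0$, and $\cM$ has bounded coefficients. The maximum principle gives $tu\leq2M$. It remains to note that $\nu\leq Cn$.
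\end{proof}

\subsection{A Harnack inequality}

For the Power-law, the next result is a form of the intrinsic Harnack inequality, see \cite{DGV12}. The selection of points in its proof goes back to Krylov and Safonov \cite{KS81}, and the control of the mass to Herrero and Pierre \cite{HP85}.

\begin{proposition}\label{prop:harnack}
Let $0<t<s\leq\min(2t,T)$ and $n(t,x)\geq\ell>0$. Then
\[
n(s,y)\geq c\,\ell\qquad\text{whenever }|x-y|^2\leq c\,\theta(\ell)(s-t).
\]
\end{proposition}

\begin{proof}
We find constants $T_0\geq C_0\geq1$ with the following property: if the law is normalised, $n(t_0,x_0)\geq1$, $t_0\geq C_0$ and $t_0+T_0\leq T$, then $n(t_0+T_0,\cdot)\geq c$ on $\overline B_1(x_0)$. The proposition follows by rescaling with $\tau=(s-t)/T_0$ and $\rho^2=\theta(\ell)\tau$.

\emph{Step 1. A ball carrying a fixed mass.} Let $r_j=2^{-j/N}$ and $\tau_j=r_j^2/\theta(2^j)$ for $j\geq0$. By \eqref{A}, $\tau_j\leq C2^{-\alpha j}$. Let $C_0$ bound $\sum r_j$ and $\sum\tau_j$. Suppose that $n(t_j,x_j)\geq2^j$. If $n>2^{j+1}$ at some point of $(t_j-\tau_j,t_j]\times B_{r_j}(x_j)$, call this point $(t_{j+1},x_{j+1})$. Since $n$ is bounded, the procedure stops at some index $j$. Rescaling the last cylinder to unit size and $2^j$ to $1$ produces a normalised law, and Lemma \ref{lem:sacks} gives a constant $c_0\in(0,1)$ such that
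\[
n(t_j,\cdot)\geq2^{j-1}\ \text{ on }B_{c_0r_j}(x_j),\qquad0\leq t_0-t_j\leq C_0,\qquad|x_j-x_0|\leq C_0 .
\]

\emph{Step 2. Comparison.} Fix a non-zero, radially non-increasing $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\int\chi\leq1$. For small $\e>0$, let $b$ solve
\[
\partial_tb=\Delta\phi(b)-\Gamma b,\qquad b(0,x)=\e+2^{j-2}\chi\big(x/(c_0r_j)\big).
\]
Then $b(t,x)\leq n(t_j+t,x_j+x)$, and $b$ is radially non-increasing. The function $e^{\Gamma t}b-\e$ is non-negative and has the constant mass $\mathfrak m=\frac14c_0^N\int\chi$, which does not depend on $j$.

Suppose that $b\leq2k$ at some time, where $k\geq2\e$. From then on, $(b-k/2)_+$ is a subsolution of $\partial_tv=\diver(a\nabla v)$, where $a=q|_{\max(b,k/2)}\asymp q|_k$, and its mass is at most $1$. Nash's estimate \cite{Nas58} bounds it by $C(q|_k\,t)^{-N/2}$ after a further time $t$. So $b\leq k$ after a further time $C/\omega(k)$.

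Fix a dyadic number $k_0\leq1/4$ with $k_0|B_{C_0+1}|\leq\mathfrak m/12$. By \eqref{A}, the sum of $1/\omega(k)$ over all dyadic $k\geq k_0$ is bounded by a constant. Hence there is a constant $T_0\geq C_0$ such that $b\leq k_0$ for $t\geq T_0$.

\emph{Step 3. The mass does not escape.} Let $t\leq T_0+C_0$, so that $\Gamma t\leq1$. Let $\zeta$ be a cut-off between $B_R$ and $B_{2R}$, with $R\geq C_0+1$, and take $\e\leq R^{-N}$. By monotonicity, $b\leq CR^{-N}$ outside $B_R$. Therefore \eqref{eq:basic} gives
\[
\frac{\mathrm d}{\mathrm dt}\int(e^{\Gamma t}b-\e)\zeta=e^{\Gamma t}\int\phi(b)\Delta\zeta\geq-CR^{N-2-Nm_1}=-CR^{-\alpha N}.
\]
Choosing for $R$ a large constant, we get $\int_{B_{2R}}e^{\Gamma t}b\geq\mathfrak m/2$. For $t\geq T_0$, the ball $B_{C_0+1}$ contributes at most $\mathfrak m/4$ to this integral. By monotonicity, $b(t,x)\geq c$ for $|x|\leq C_0+1$ and $T_0\leq t\leq T_0+C_0$. Take $t=T_0+t_0-t_j$ to conclude.
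\end{proof}

Applying the proposition with a large constant $\ell$, we see that for a normalised law
\begin{equation}\label{eq:paraboloid}
n(s,y)\leq1\quad\Longrightarrow\quad n(t,x)\leq C\quad\text{for } s/2\leq t<s,\ \ |x-y|^2\leq c(s-t).
\end{equation}

\subsection{Lower bound on $\partial_tp$}

Let $\Lambda(\delta)$ be the supremum of $P(t,x)/P(s,x)$ over all admissible laws, all positive solutions satisfying \eqref{eq:G} and \eqref{eq:short}, all $x$, and all $0<t\leq s\leq\min\{(1+\delta)t,T\}$. Proposition \ref{prop:harnack} and \eqref{eq:basic} show that $\Lambda(1)<\infty$.

We now use a maximum principle with two independent times. Such arguments have been used to prove Harnack inequalities for homogeneous equations in \cite{AHS26,JL26}. Their advantage here is that the two values of $q$ never have to be compared closely.

\begin{proposition}\label{prop:twotimes}
We have $\Lambda(\delta)\to1$ as $\delta\to0$.
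\end{proposition}

\begin{proof}
Suppose that the limit $\Lambda_0$ exceeds $1$. For large $L$, choose a solution and times $t<s\leq(1+L^{-2})t$ for which the ratio is at least $\Lambda_0-1/L$. Rescale so that the two points become $(-1,0)$ and $(0,0)$, the law is normalised, and $P(-1,0)=1$. At time $-1$ the solution has then existed for at least $L^2$. Hence $\Gamma\leq L^{-2}$ and, with $\Lambda=\Lambda(2/L)$,
\begin{equation}\label{eq:ratio}
P(t,x)\leq\Lambda P(s,x)\quad\text{for }-1-L\leq t\leq s\leq0,\qquad\lim_{L\to\infty}\Lambda P(0,0)=1 .
\end{equation}
In particular $P(t,0)\leq1+o(1)$ for these $t$, while $\Lambda P(-1,0)\geq\Lambda_0$.

By \eqref{eq:paraboloid}, $P\leq C_1$ on $[-2-L,-1/2]\times B_{r_0}$, with constants $C_1,r_0$. By Lemma \ref{lem:sacks}, there are $r\in(0,r_0/2)$ and $\eta\in(0,1/4)$, independent of $L$, such that for large $L$
\begin{equation}\label{eq:gap}
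P(-1,x)\geq\tfrac12,\qquad\Lambda P(-1,x)-P(t,x)\geq\eta\qquad(|x|\leq r,\ -1-L\leq t\leq-1).
\end{equation}
For $|x|\leq r$ and $-1-L\leq t\leq-1\leq s\leq0$, define
\[
\Phi(t,s,x)=\Lambda P(s,x)-P(t,x)+\frac{C_1}{L}(-1-t)+\frac{C_2}{L}(s+1)-\eta\,\psi_r(s+1,x).
\]
We claim that $\Phi\geq0$ if $C_2$ and $\sigma$ are large constants. By \eqref{eq:ratio} and \eqref{eq:gap}, we have $\Lambda P(s,x)\geq1/2$, and $\Phi\geq0$ when $|x|=r$, when $s=-1$, and when $t=-1-L$. At a negative minimum we would therefore have
\[
\partial_t\Phi\leq0,\qquad\partial_s\Phi\leq0,\qquad\Delta\Phi\geq0 .
\]
At this point $P(t,x)\geq1/4$ and $\Lambda P(s,x)\leq C_1+1$, so $q\asymp1$ at both $(t,x)$ and $(s,x)$. The first inequality gives $\partial_tP(t,x)\geq-C_1/L$, hence $\Delta P(t,x)\geq-C/L$. Writing $q_s$ for the value of $q$ at $(s,x)$ and using \eqref{eq:bump}, we get
\[
0\geq\partial_s\Phi-q_s\Delta\Phi\geq\Lambda\,\cL P(s,x)+q_s\Delta P(t,x)+\frac{C_2}{L}\geq\frac{C_2-C}{L}.
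\]
This is false for large $C_2$, which proves the claim. Now $\Phi(-1,0,0)\geq0$ reads
\[
\Lambda P(0,0)-1+C_2/L\geq\eta\, e^{-\sigma/r^2},
\]
and this contradicts \eqref{eq:ratio} as $L\to\infty$.
\end{proof}

\begin{proposition}\label{prop:time}
There is a constant $C_*\geq1$, depending only on $N,K,\alpha,A$, such that
\[
\frac{|\nabla P|^2}{C_*nP}+U\leq\frac{C_*}{t}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gradient}, it suffices to bound the finite number $M=\sup tU$. Let $\tau\in(0,1/4)$ be a small constant, fixed at the end, and suppose that $M$ is large in terms of $\tau$. Choose a point $(t_0,x_0)$ with $t_0U\geq(1-\tau)M$. Move it to the origin and rescale, with the time unit $t_0/M$, so that the law is normalised and $P(0,0)=1$. The solution now starts at time $-M$, we have $\Gamma\leq1/M$, and
\[
U(0,0)\geq1-\tau,\qquad U\leq\frac{M}{M+t}\leq1+\tau\quad\text{for }-\tau\leq t\leq0 .
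\]
For these times, Lemma \ref{lem:gradient} also gives
\begin{equation}\label{eq:drift}
q|\nabla\log P|^2\leq C\qquad\text{wherever }U\geq0 .
\end{equation}

By \eqref{eq:paraboloid}, $P\leq C$ on $[-2\tau,-\tau/2]\times B_{2r}$, where $r=c\sqrt\tau\leq1$. We claim that
\begin{equation}\label{eq:bottom}
U(-\tau,x)\leq\tfrac12\qquad\text{if }|x|\leq r\text{ and }|\log P(-\tau,x)|\leq1 .
\end{equation}
Indeed, by Lemma \ref{lem:sacks}, $P\asymp1$ on a cylinder with top centre $(-\tau,x)$ whose size depends only on $\tau$. There $\partial_tP=q\Delta P+nqG$ is uniformly parabolic, and $q$ and $nqG$ are uniformly Lipschitz functions of $P$. The interior H\"older and Schauder estimates \cite{KS81,LSU68} bound a H\"older norm of $U$ on a smaller cylinder in terms of $\tau$. So if $U(-\tau,x)>1/2$, then $U(\cdot,x)\geq1/4$ on $[-\tau-\tau',-\tau]$, where $\tau'\in(0,\tau)$ depends only on $\tau$. This gives $\Lambda(1/(M-1))\geq e^{\tau'/4}$, which contradicts Proposition \ref{prop:twotimes} for large $M$.

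On $[-\tau,0]\times\overline B_r$ consider
\[
W=U-(\log P)^2+\tfrac12\psi_r(t+\tau,x)-C_3(t+\tau).
\]
We have $W\leq1+\tau$ for $|x|=r$, and also for $t=-\tau$ by \eqref{eq:bottom}. Suppose that the maximum of $W$ exceeds $1+\tau$. At the maximum point, $\cM W\geq0$, $U>1/2$ and $(\log P)^2<1/2$. Hence $q\asymp1$ there, and the drift of $\cM$ is bounded by \eqref{eq:drift}. Thus $\cM\psi_r\leq0$ by \eqref{eq:bump}, and $\cM U\leq C$ by Lemma \ref{lem:identity}. Since $\cM\log P=hG-q|\nabla\log P|^2$, we also have $|\cM(\log P)^2|\leq C$. So $\cM W\leq C-C_3$, which is negative for a large constant $C_3$.

Therefore $W(0,0)\leq1+\tau$, that is,
\[
\tfrac12e^{-\sigma\tau/r^2}\leq(2+C_3)\tau .
\]
The quantities $\sigma$, $\tau/r^2$ and $C_3$ do not depend on $\tau$. A small $\tau$ gives a contradiction.
\end{proof}

\subsection{Lower bound on $\Delta p$}

It remains to replace the factor $C_*$ in front of $nP$ by $1$. The main step is a local estimate, based on Lemma \ref{lem:identity} with $\mu$ affine in $P$.

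\begin{lemma}\label{lem:local}
Let $\eta\in(0,1)$ and $\lambda_1\geq1$, and let $L$ be large in terms of $\eta,\lambda_1$ and $N,K,\alpha,A$. Consider a positive solution on $[-L,0]\times\R^N$ with
\begin{equation}\label{eq:long}
\Gamma\leq L^{-2},\qquad\frac{|\nabla P|^2}{C_*nP}+U\leq L^{-2}.
\end{equation}
Assume that, for some $\varrho>0$,
\begin{equation}\label{eq:start}
C_*n\leq\lambda_1P+\varrho\qquad\text{for }t=-L,\ \ |x|^2\leq\eta L .
\end{equation}
Then, on $[-1,0]\times\overline B_1$,
\[
Z\leq\frac1{16}+\Big(\frac1{16}+\frac{3\varrho}{P}\Big)|\nabla p|^2 .
\]
\end{lemma}

\begin{proof}
Let $a\in(0,1/4]$ be a constant to be chosen. Put $R^2=\eta L$ and $s=16-t$, and for $|x|<R$ define
\[
\lambda=\frac1{64}\Big(\frac s{16}\Big)^a\Big(1-\frac{|x|^2}{R^2}\Big)^{-2},\qquad\mu=\lambda P+\varrho\, e^{\Gamma(t+L)} .
\]
Then $\partial_t\lambda=-a\lambda/s$, and
\[
\frac{|\nabla\lambda|^2}{\lambda^2}+\frac{|\Delta\lambda|}{\lambda}\leq\iota\lambda,\qquad\text{where }\iota:=\frac{C}{R^2s^a}.
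\]
For large $L$, both $\iota$ and $L^{-2}$ are at most $a/s$ on $[-L,0]$, and $\lambda\geq\lambda_1$ at $t=-L$.

Let $u$ be as in Lemma \ref{lem:identity}. We claim that $u<2a/s$. By \eqref{eq:long}, this holds wherever $\mu\geq C_*n$. It therefore holds at $t=-L$ by \eqref{eq:start}, and near $|x|=R$ because $\inf\theta>0$ for a positive solution. If the claim fails, there is a first contact point, at which
\[
u=\frac{2a}s,\qquad\cM u\geq\frac{2a}{s^2},\qquad\mu<C_*n .
\]
The last inequality gives $q\nu/P\asymp1$ and $\lambda q\leq C$. Set $X=\lambda|\xi|^2$. We compute
\[
\cL\mu-\Gamma\mu=\lambda P\Big(hG-\Gamma-\frac as\Big)-qP\Delta\lambda-2q\nu\,\xi\cdot\nabla\lambda ,
\]
so that
\[
-\frac{|\xi|^2}{P}(\cL\mu-\Gamma\mu)\leq C\Big(\Gamma+\iota+\frac as\Big)X+C\iota^{1/2}X^{3/2}.
\]
Moreover, since $\lambda P\leq\nu$,
\[
\xi\cdot\nabla\mu-n\Gamma=\nu X+P\,\xi\cdot\nabla\lambda-n\Gamma\geq\nu\big(X-\sqrt{\iota X}-\Gamma\big).
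\]
Insert these bounds in \eqref{eq:key} and \eqref{eq:CS}, and recall that $\iota,\Gamma\leq a/s$. This gives
\[
\cM u\leq C\frac{a^2}{s^2}+C\frac asX+C\Big(\frac as\Big)^{1/2}X^{3/2}-c\Big(X-\Big(\frac{aX}s\Big)^{1/2}-\frac as\Big)_+^2\leq C_4\frac{a^2}{s^2},
\]
by Young's inequality. The constant $C_4\geq4$ does not depend on $a$. The choice $a=1/C_4$ contradicts $\cM u\geq2a/s^2$, and the claim is proved.

On $[-1,0]\times\overline B_1$ we now have $u\leq1/16$ and, for large $L$, $\mu\leq P/16+3\varrho$. We conclude with
\[
Z-u=\frac{\mu|\nabla P|^2}{n\nu P}\leq\frac\mu P|\nabla p|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We must bound the finite number $M=\sup tZ$. We shall fix constants $B,\delta_1,\delta,L$, in this order, and reach a contradiction if $M$ is large in terms of them.

\emph{Step 1. Normalisation.} Choose a point where $M':=tZ\geq2M/3$, move it to the origin, and rescale time so that $Z(0,0)=1$. The solution now starts at time $-M'$. For large $M$ we have $Z\leq2$ on $[-1,0]\times\R^N$, and Proposition \ref{prop:time} gives \eqref{eq:long} on $[-L,0]\times\R^N$. In particular $U(0,0)\leq1/2$, so $|\nabla p|^2\geq\theta/2$ at the origin. Using the two other scaling parameters and the additive constant in $p$, we arrange that
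\[
n(0,0)=1,\qquad p(0,0)=0,\qquad\mathbf e:=\nabla p(0,0)\text{ is a unit vector}.
\]
Then $\theta_0:=\phi(1)\leq2$.

By \eqref{eq:long}, $\partial_tp\geq|\nabla p|^2/C_*-L^{-2}\theta$, and $\theta\leq2+p$ where $p\geq0$. Let $|x|^2\leq\eta L$. Along the segment from $(-L,x)$ to $(0,0)$, at points where $p\geq0$, we thus have
\[
\frac{\mathrm dp}{\mathrm dt}\geq-\frac{C_*\eta}{4L}-\frac{2+p}{L^2}.
\]
Integrating backwards from the origin gives $p(-L,x)\leq e^{1/L}(C_*\eta/4+2/L)$. So, for $L$ large in terms of $\eta$,
\begin{equation}\label{eq:past}
p(-L,x)\leq C_*\eta\qquad\text{for }|x|^2\leq\eta L .
\end{equation}

\emph{Step 2. The case $\theta_0<\delta$.} Write $\hat n(p)$ for the inverse of the pressure law. By \eqref{H}, $q\leq C\delta+K|p|$. For fixed $\delta_1$, it follows that
\[
\log\frac{\hat n(\delta_1/2)}{\hat n(\delta)}=\int_\delta^{\delta_1/2}\frac{\mathrm dp}{q}\geq c\log\frac{\delta_1}{2\delta}\longrightarrow\infty\qquad\text{as }\delta\to0 .
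\]
By \eqref{eq:past}, Lemma \ref{lem:local} applies with $\eta=\delta/C_*$, $\lambda_1=1$ and $\varrho=C_*\hat n(\delta)$. Where $p=\delta_1$ we have $P\geq\frac{\delta_1}2\hat n(\delta_1/2)$. Hence, if $\delta$ is small in terms of $\delta_1$,
\begin{equation}\label{eq:level}
Z\leq\frac1{16}+\frac18|\nabla p|^2\qquad\text{on }\{p=\delta_1\}\cap\big([-1,0]\times\overline B_1\big).
\end{equation}

We now transfer this bound to the origin. Let $D$ be the compact set of points of $[-1,0]\times\overline B_1$ at which $P\geq\theta_0/20$ and $p\leq\delta_1$. If $\theta_0/20\leq P\leq\theta_0$, then $n\geq c$ and so $|p|\leq C\delta$. Taking $\delta$ small, we therefore have $|p|\leq\delta_1$ and $q\leq C\delta_1$ on $D$. Define
\[
g=\frac1P\int_{\theta_0}^Pp\dd P,\qquad
W=Z+Bg-\Big(\frac{\theta_0}{16P}+8|\nabla p-\mathbf e|^2+2|x|^2-2t\Big),
\]
where $p$ is viewed as a function of $P$ in the integral. On $D$ we have $0\leq g\leq20\delta_1$. We require $\delta_1$ to be so small that $20B\delta_1\leq1/16$ and $16q\leq h$ on $D$.

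Since $W(0,0)=15/16$, at a maximum point of $W$ over $D$ we have $7/8\leq Z\leq2$, and the bracket in $W$ is at most $9/8$. Thus
\[
P\geq\theta_0/18,\qquad|\nabla p-\mathbf e|\leq3/8,\qquad|x|<1,\qquad t>-1
\]
at this point, and $p<\delta_1$ by \eqref{eq:level}. It follows that $\cM W\geq0$ there. On the other hand, \eqref{eq:key} with $\mu=0$ gives $\cM Z\leq C-2h|D^2p|^2$, while \eqref{eq:LP} and \eqref{eq:pressure} give
\begin{gather*}
\cM g=-h|\nabla p|^2+hG(p-g),\qquad\cM(1/P)=-hG/P,\\
\cM\nabla p=2(1-h)D^2p\,\nabla p+(q'w+qG')\nabla p .
\end{gather*}
As $w=-Z/h$ is bounded at this point, the last formula shows that
\[
-8\cM|\nabla p-\mathbf e|^2\leq C+C|D^2p|+16q|D^2p|^2 .
\]
Also $|\cM|x|^2|\leq C$ and $|\nabla p|^2\geq1/4$. Adding up, we find
\[
0\leq\cM W\leq C+C|D^2p|-h|D^2p|^2-\tfrac14Bh\leq C-cB,
\]
with constants independent of $B$, $\delta_1$ and $\delta$. This is a contradiction for a large constant $B$. We have now fixed $B$, $\delta_1$ and $\delta$.

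\emph{Step 3. The case $\theta_0\geq\delta$.} Here $p(2)\geq c\delta$. By \eqref{eq:past} with a small multiple of $\delta$ as $\eta$, we get $n(-L,x)\leq2$ for $|x|^2\leq\eta L$. Let $\varrho=\delta/16$. For $\varrho/C_*\leq n\leq2$, the function $\theta$ is bounded below in terms of $\delta$. So \eqref{eq:start} holds with some $\lambda_1$ depending only on $\delta$ and $N,K,\alpha,A$. Since $P(0,0)\geq\delta$, Lemma \ref{lem:local} gives $Z(0,0)\leq5/16$, a contradiction.

Take $L$ large enough for both cases. We have shown that $M\leq C$, and so $w=-Z/h\geq-C/t$ under \eqref{eq:short}. This proves the first assertion. The bound on $\partial_tn$ follows from $\partial_tn=nw+\nabla n\cdot\nabla p\geq nw$.
\end{proof}

\section{Necessity of the Averaged Condition}\label{sec:converse}

We return to a law on $(0,n_M]$, and we no longer assume \eqref{A}.

\begin{theorem}[Converse, $G\equiv0$]\label{th:converse}
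Assume \eqref{H}. Suppose that $\Delta p\geq-C_0/t$, with a fixed $C_0>0$, for all positive solutions with $G\equiv0$.
\begin{enumerate}
\item If $N\geq2$, then \eqref{A} holds with $\alpha=1/C_0$ and $A=A(N,K,C_0)$.
\item If $N=1$ and $p(0)=0$, then \eqref{A} holds for some $\alpha>0$ and $A\geq0$.
\end{enumerate}
\end{theorem}

For the Power-law, the first statement gives $C_0\geq1/(\gamma+2/N)$, which is exactly the constant of Aronson and B\'enilan. In the second statement the finiteness of $p(0)$ cannot be dropped, since the law $\phi=\log n$ satisfies \eqref{eq:AB} in dimension one but violates \eqref{A}.

There are also laws with $p(0)=0$ and $|q'|\leq1$ for which \eqref{eq:AB} fails in every dimension. It suffices to take $q'=-1$ on longer and longer intervals of $\log n$, separated by intervals where $q'=1$ that are long enough to make $\int_0q\dd n/n$ finite.

\subsection{The case $N\geq2$}

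In this proof, constants depend on $N$, $K$ and $C_0$. Fix $n_2\leq n_M$ and rescale so that $n_2=1$ and $q|_1=1$. The hypothesis is invariant under this rescaling, and we must show that $\omega(k)\leq Ck^{1/C_0}$ for $k\leq1$.

For small $\e>0$ put $\Omega=\int_\e^1q\dd n$, so that $\Omega\geq c$. Let $b$ be the solution with initial datum $\e+\chi/2$, where $\chi$ is as in the proof of Proposition \ref{prop:harnack}. It is radially non-increasing, it takes values in $[\e,1]$, and $b-\e$ has constant mass at most $1$. For a cut-off $\zeta$ between $B_1$ and $B_2$,
\[
\frac{\mathrm d}{\mathrm dt}\int(b-\e)\zeta=\int\big(\phi(b)-\phi(\e)\big)\Delta\zeta\geq-C\Omega .
\]
Hence $b(t_1,0)\geq c_1$ at the time $t_1=c/\Omega$, with $c_1\in(0,1)$ independent of $\e$.

The hypothesis implies $\partial_tb\geq-C_0b/t$. So for $4\e\leq k\leq c_1$ we have $b(t,0)\geq k$ at the time $t=t_1(c_1/k)^{1/C_0}$. Integrating $\Delta p\geq-C_0/t$ in the radial variable, we get
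\[
p(t,x)\geq p(k)-\frac{C_0|x|^2}{2Nt}.
\]
By \eqref{H}, $p(k)-p(k/2)\geq c\,q|_k$. Thus $b(t,\cdot)\geq k/2$ on a ball of radius $c(t\,q|_k)^{1/2}$. The bound on the mass gives $k(t\,q|_k)^{N/2}\leq C$, that is,
\begin{equation}\label{eq:omega}
\omega(k)\leq C\,\Omega\,k^{1/C_0}.
\end{equation}
By \eqref{H} and $\Omega\geq c$, this extends to all $k\in[\e,1]$.

Since $N\geq2$, \eqref{eq:omega} implies $q|_k\leq C\Omega k^{1/C_0-1}$. For $k_0\in(0,1)$ we deduce
\[
\Omega\leq C\Omega\, k_0^{1/C_0}+\int_{k_0}^1q\dd n .
\]
Fixing a small $k_0$ and using \eqref{H}, we find $\Omega\leq C$, uniformly in $\e$. Letting $\e\to0$ in \eqref{eq:omega} completes the proof.\qed

\subsection{The case $N=1$}

As $p(0)=0$, the function $P=\phi(n)=\int_0^nq$ is finite. Consider the solution with initial datum $n_M$ for $x<0$ and $\e$ for $x>0$. It is self-similar and monotone, and its time translates are positive solutions, so it satisfies $\partial_x^2p\geq-C_0/t$. As $\e\to0$, these solutions decrease to a weak solution $f(x/\sqrt t)$. The profile $f(y)$ is continuous and decreases from $n_M$ to $0$. Where $0<f<n_M$, it is smooth and
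\[
\phi(f)_{yy}=-\frac y2f_y,\qquad f_y<0,\qquad p_{yy}\geq-C_0 ,
\]
the strict inequality being a consequence of uniqueness for this ordinary differential equation.

Regard the flux $J=-\phi(f)_y>0$ as a function of $n=f(y)\in(0,n_M)$. Then $J_n=y/2$ and $J_{nn}=-q/(2J)$. Put $v=J/n=-p_y$ and $E=J-nJ_n$. Since $J$ is positive and concave, $E\geq0$. Direct computation gives
\[
E_n=\frac{q}{2v},\qquad v_n=-\frac{E}{n^2},\qquad\frac12\frac{\mathrm dv^2}{\mathrm dp}=p_{yy}=-\frac{vE}{nq}.
\]
Therefore $v$ increases to a limit $v_0$ as $n\to0$, and $v_0<\infty$ because $p_{yy}\geq-C_0$ and $p(0)$ is finite. It follows that $E\geq P/(2v_0)$, and so
\[
C_0\geq\frac{v}{v_0}\,\frac{P}{2nq}.
\]
Hence $\limsup_{n\to0}P/(nq)\leq2C_0$, and $P\leq C'nq$ on $(0,n_M]$ for some $C'$. This means that $P/n^{1/C'}$ is non-decreasing. By \eqref{H} we also have $nq\leq(K+1)P$. So $\omega=nq$ is comparable to $P$, and \eqref{A} holds with $\alpha=1/C'$.\qed

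\section{Conclusions}\label{sec:conclusions}

Among the laws with $p(0)=0$ and Lipschitz diffusivity $q(p)$, the AB-estimate is equivalent to \eqref{A} in every dimension. The condition only concerns the behaviour near the vacuum, and it is automatic when $q$ is continuously differentiable up to $p=0$. The pointwise inequalities in earlier work are thus a requirement of the direct maximum principle argument, and not of the estimate.

Two limitations should be stated. First, our constant is not explicit and it depends on $K$. We do not claim that it is uniform in the incompressible limits $\gamma\to\infty$ or $\e\to0$, for which the explicit bounds of \cite{BPS,PQV14} remain the appropriate tool. Second, we do not characterise the laws that violate \eqref{H}. Some of them are covered by \cite{CP82,BPS}, and we do not know the weakest regularity of $q$ under which \eqref{A} is sufficient.

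\end{document}
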